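\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EK}{\dot E_K}
\newcommand{\Wass}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{On cold-start sampling and sharp gradient stability\\ in McKean--Vlasov models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the posterior measure for the interaction potential of a periodic McKean--Vlasov equation observed at $N$ noisy points. Castre and Nickl proved that a Langevin algorithm samples it in polynomial time, given a warm start, a very smooth potential, and a positive initial density whose Fourier coefficients decay no faster than $|k|^{-\zeta}$. We prove polynomial-time sampling without a warm start, for every bounded initial density and for potentials in $H^{\alpha+1}$ with any $\alpha>d/2$. The potential need not be identifiable: an inequality of tangential cone type takes the place of gradient stability. Under the hypotheses of Castre and Nickl, and far more generally, the number of Langevin steps is linear in the dimension up to a logarithm. When the Fourier coefficients are of exact order $|k|^{-\zeta}$, we also show that the gradient stability exponent is $\zeta+1$, in place of $3\zeta$, and we deduce minimax optimal contraction rates.
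\end{abstract}

\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

Langevin algorithms draw approximate samples from a measure $e^{-U(\theta)}\dd\theta$ on $\R^D$ using only the gradient of $U$. Their cost is polynomial in $D$ when $U$ is smooth and strongly convex \cite{DM,DK}. The energies of posterior measures in non-linear inverse problems are rarely convex, and a badly started chain can need exponential time \cite{BMNW}. Nickl and Wang \cite{NW} obtained polynomial bounds from two ingredients; see also \cite{BN,Alt,Nickl}. The first is \emph{gradient stability}, a quantitative injectivity estimate for the linearised forward map, which makes $U$ convex on a small ball around the truth. The second is a \emph{warm start} inside that ball.

Castre and Nickl \cite{CN} carried out this programme for the McKean--Vlasov model of Nickl, Pavliotis and Ray \cite{NPR}, and left the construction of the warm start open. Polynomial-time initialisers have been built by Wang \cite{Wang} for the Darcy and Schr\"odinger models, in a framework which also names the McKean--Vlasov equation as an example, and by Jambhale \cite{Jam} for the Navier--Stokes equations. These initialisers estimate the parameter itself, so they need it to be identifiable.

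We show that in the McKean--Vlasov model neither a warm start nor identifiability is needed. Our starting point is an infinitesimal form of the \emph{tangential cone condition} from deterministic regularisation theory \cite{HNS}, which has been verified for several parabolic problems in \cite{KNS}. We combine it with the curvature of the prior.

\subsection{General framework}

For a known probability density $\phi$ on the torus $\T^d$ and a mean-zero potential $W$, let $\rho_W$ solve
\begin{equation}\label{eq:mckv}
\partial_t\rho=\Delta\rho+\nabla\cdot(\rho\,\nabla W*\rho)\quad\text{on }\mathcal X=(0,T]\times\T^d,\qquad \rho(0)=\phi .
\end{equation}
The data $Z_N=(Y_i,t_i,X_i)_{i\le N}$, with law $P^N_{W_0}$, are
\[
Y_i=\rho_{W_0}(t_i,X_i)+\xi_i,\qquad \xi_i\sim\mathcal N(0,1),\quad (t_i,X_i)\sim \mathrm{Unif}(\mathcal X),
\]
all of these variables being independent. The prior $\Pi$ is a Gaussian measure on the $D$-dimensional space $\EK$ of mean-zero trigonometric polynomials of degree at most $K$. The posterior $\Pi(\cdot\mid Z_N)$ has density proportional to $e^{-U}$, where
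\begin{equation}\label{eq:U}
U(W)=-\ell_N(W)+\frac{N\delta_N^2}{2}\|W\|_{H^{\alpha+1}}^2,\qquad \ell_N(W)=-\frac12\sum_{i=1}^N|Y_i-\rho_W(t_i,X_i)|^2 .
\end{equation}
The scaling in \cite{CN} is $\delta_N=N^{-(\alpha+1)/(2(\alpha+1)+d)}$. We also treat the scalings that lead to optimal rates.

The main idea is the following. Every source term in the equation for the second derivative of $W\mapsto\rho_W$ contains the first derivative as a factor. Hence
\[
\|D^2\rho_W[h,h]\|_{L^2(\mathcal X)}\lesssim\|\nabla h\|_{L^\infty}\|D\rho_W[h]\|_{L^2(\mathcal X)} .
\]
Where $\|\rho_W-\rho_{W_0}\|_{L^2(\mathcal X)}\le s$, and $s$ exceeds the noise level, this leads to
\[
N^{-1}\nabla^2U(W)[h,h]\ \ge\ \tfrac12\|D\rho_W[h]\|_{L^2(\mathcal X)}^2+\delta_N^2\|h\|^2_{H^{\alpha+1}}-Cs^2\|\nabla h\|^2_{L^\infty},
\]
see Lemma \ref{lem:lik}. The posterior lives where $s\lesssim\delta_N$. There the prior term dominates the last term outside a bounded number of low frequencies, whether or not $D\rho_W$ is injective.

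\subsection{Main results}

Theorem 3.11 of \cite{CN} assumes a warm start, $\phi\in H^\beta$ with $\beta\ge d+4$, $\inf\phi>0$, $|\hat\phi_k|\gtrsim|k|^{-\zeta}$, and $\alpha+1>12\zeta>12\beta+6d$. In particular $\alpha>18d+47$. The degree of its polynomial bound is not specified. The following claim summarises our Theorem \ref{thm:main}.

\begin{claim}[Polynomial mixing from a cold start]
Let $\phi$ be any bounded probability density, $\alpha>d/2$ and $\|W_0\|_{H^{\alpha+1}}\le M$. Let $K$ be a small multiple of $(N\delta_N^2)^{1/d}$ and let $N$ be large. With probability at least $1-Ce^{-cN\delta_N^2}$, for any $\varepsilon\in(0,1)$, a total of $O(\log N)$ Gauss--Newton steps followed by
\[
k=O\big(D\varepsilon^{-1}\log(N/\varepsilon)\big)
\]
steps of a preconditioned unadjusted Langevin algorithm (ULA) produce $\vartheta_k$ with
\[
\Wass_2^2\big(\mathcal L(\vartheta_k),\Pi(\cdot\mid Z_N)\big)\le\varepsilon+e^{-cN\delta_N^2}.
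\]
The result is uniform in $W_0$ if a fixed finite set of Fourier coefficients of $\phi$ are non-zero. Without that condition, a variant that runs many chains works uniformly in $W_0$, at a cost polynomial in $N$ and $1/\varepsilon$.
\end{claim}

This covers, for example, discontinuous densities, compactly supported densities and trigonometric polynomials. Although sampling does not require gradient stability, statistical rates for $W$ do, and Theorem \ref{thm:sharp} and Corollary \ref{cor:minimax} give the sharp form of both.

\begin{claim}[Sharp stability and minimax rates]
Let $\inf\phi>0$ and $|\hat\phi_k|\simeq|k|^{-\zeta}$ with $\zeta>d+2$. Uniformly over potentials with bounded gradient,
\[
\|D\rho_W[h]\|_{L^2(\mathcal X)}\simeq\|h\|_{H^{-\zeta-1}},\qquad \|\rho_{W'}-\rho_W\|_{L^2(\mathcal X)}\simeq\|W'-W\|_{H^{-\zeta-1}} .
\]
The minimax rate for estimating $W_0$ in $L^2$ is $N^{-(\alpha+1)/(2\alpha+2\zeta+4+d)}$, and it is attained by a posterior to which the previous claim applies.
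\end{claim}

Several of our tools are borrowed. Differentiation through the implicit function theorem and the pseudo-linearisation identity come from \cite{CN}, and the convex surrogate is adapted from \cite{NW}. The Gauss--Newton scheme is due to Bakushinskii \cite{Bak}; see \cite{KP} for its local analysis under a cone condition. Hessian preconditioning is common in practice \cite{MWBG}. Treating a few non-convex directions by a grid follows \cite{KLR}. The limitations of our results are listed in Remark \ref{rem:limits}.

\subsection{Notation}

We write $\|\cdot\|$ for the norm of $L^2(\mathcal X)$ under the uniform probability measure, and $\langle\cdot,\cdot\rangle_N$, $\|\cdot\|_N$ for the empirical inner product and norm at the design points. The space $\mathbb X$ of bounded continuous functions on $\mathcal X$ carries the norm $\|\cdot\|_\infty$. Let $e_k=e^{2\pi ik\cdot x}$, $\lambda_k=4\pi^2|k|^2$, $\langle k\rangle=(1+|k|^2)^{1/2}$ and $\|h\|_{H^s}^2=\sum_k\langle k\rangle^{2s}|\hat h_k|^2$. The projection onto the frequencies $|k|\le j$ is $\pi_j$. We identify $\EK$ with $\R^D$ through a real orthonormal basis $(\varphi_k)_{0<|k|\le K}$ of products of sines and cosines.

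All potentials have mean zero. They lie in the Banach space $\mathbb A$ of mean-zero Lipschitz functions, with norm $[h]=\|\nabla h\|_{L^\infty}$. We put $a=\alpha+1>1+d/2$ and $\|h\|_a=\|h\|_{H^a}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:emb}
[h]\le C\|h\|_a,\qquad\text{and}\qquad [h]\le Cj^{1+d/2-a}\|h\|_a\quad\text{if }\pi_jh=0 .
\end{equation}
In particular, balls of $H^a$ are compact in $\mathbb A$. Constants $c,C>0$ may change from line to line, and $\simeq$ denotes two-sided bounds up to constants.

\section{Estimates for the gradient of the forward map}

Throughout, $\phi$ is a bounded probability density. For $h\in\mathbb A$ and $u,v\in\mathbb X$ define
\[
Q_h(u,v)(t)=\int_0^t\nabla\cdot e^{(t-s)\Delta}\big(u\,\nabla h*v+v\,\nabla h*u\big)(s)\dd s .
\]
The mild form of \eqref{eq:mckv} is
\begin{equation}\label{eq:mild}
\rho=e^{t\Delta}\phi+\tfrac12Q_W(\rho,\rho).
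\end{equation}
By Lemma \ref{lem:wp} it has a unique solution $\rho_W\in\mathbb X$, which depends smoothly on $W\in\mathbb A$. We write
\[
A_Wh=D\rho_W[h],\qquad S_Wh=\tfrac12Q_h(\rho_W,\rho_W),\qquad \mathcal I_W=\{k\ne0:\ \hat\rho_W(\cdot,k)\not\equiv0\}.
\]
Since $\hat\rho_W(t,k)\to\hat\phi_k$ as $t\to0$, the set $\mathcal I_W$ contains every $k\neq0$ with $\hat\phi_k\ne0$.

\subsection{Cone estimates}

\begin{proposition}[Cone estimates]\label{prop:cone}
Let $[W],[W']\le L$ and $1\le j\le3$. With constants depending only on $d,T,L,\|\phi\|_{L^\infty}$,
\begin{align}
\|D^j\rho_W[h_1,\dots,h_j]\|_\infty&\le C\textstyle\prod_i[h_i],\label{eq:sup}\\
\|D^j\rho_W[h_1,\dots,h_j]\|&\le C\textstyle\sum_i\|A_Wh_i\|\prod_{l\ne i}[h_l],\label{eq:cone}\\
\|\rho_{W'}-\rho_W\|&\simeq\|A_W(W'-W)\|,\label{eq:equiv}\\
\|A_{W'}h\|&\le C\big(\|A_Wh\|+[h]\,\|\rho_{W'}-\rho_W\|\big),\label{eq:transfer}\\
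\|A_Wh\|\simeq\|S_Wh\|&\le C\|h\|_{L^2}.\label{eq:AS}
\end{align}
Moreover, $A_Wh=0$ if and only if $\hat h_k=0$ for all $k\in\mathcal I_W$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Write $\rho=\rho_W$. We use the bounds on $Q$ and the invertibility statement of Lemma \ref{lem:volterra}. Differentiating \eqref{eq:mild} gives $(I-Q_W(\rho,\cdot))A_Wh=S_Wh$. This proves \eqref{eq:sup} for $j=1$ and the equivalence in \eqref{eq:AS}. Also $\|S_Wh\|\le C\|\nabla h*\rho\|\le C\|h\|_{L^2}\|\nabla\rho\|$, and $\|\nabla\rho\|\le C$ by Lemma \ref{lem:wp}.

For $J\subset\{1,\dots,j\}$ let $v_J=D^{|J|}\rho_W[(h_i)_{i\in J}]$, with $v_\emptyset=\rho$. For $j\ge2$, differentiating \eqref{eq:mild} shows that $(I-Q_W(\rho,\cdot))v_{\{1,\dots,j\}}$ is a sum of terms of two kinds:
\begin{itemize}
\item $Q_W(v_J,v_{J'})$, where $J,J'$ are non-empty and partition $\{1,\dots,j\}$;
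\item $Q_{h_i}(v_J,v_{J'})$, where $J$ is non-empty and $J,J'$ partition $\{1,\dots,j\}\setminus\{i\}$.
\end{itemize}
In each term $0<|J|<j$ and $|J'|<j$. Bounding both factors in $\|\cdot\|_\infty$ gives \eqref{eq:sup} by induction. Bounding $v_J$ in $\|\cdot\|$ and $v_{J'}$ in $\|\cdot\|_\infty$ gives \eqref{eq:cone}.

Let $w=\rho_{W'}-\rho$ and $\bar\rho=(\rho_{W'}+\rho)/2$. Subtracting the two mild equations gives the pseudo-linearisation identity of \cite[Remark 2.10]{CN},
\[
(I-Q_{W'}(\bar\rho,\cdot))w=S_W(W'-W),
\]
and \eqref{eq:equiv} follows. Next, $S_{W'}h-S_Wh=Q_h(\bar\rho,w)$ gives \eqref{eq:transfer}.

Finally put $\psi=h*\rho$. Then $S_Wh=0$ if and only if $\nabla\cdot(\rho\nabla\psi)=0$ for almost every $t$. Testing this equation with $\psi(t)$ gives $\int\rho|\nabla\psi|^2=0$. As $\rho>0$ almost everywhere, the equation is equivalent to $\nabla\psi=0$, that is, to $\hat h_k\hat\rho(\cdot,k)\equiv0$ for all $k\ne0$.
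\end{proof}

\subsection{Sharp stability estimates}

\begin{theorem}[Gradient stability]\label{thm:sharp}
Suppose that $|\hat\phi_k|\le c^*|k|^{-\beta}$ for all $k\neq0$ and some $\beta>d+2$. Let $[W]\le L$ and $h\in\mathbb A$.
\begin{enumerate}
\item We have $\|A_Wh\|\le C\|h\|_{H^{-\beta-1}}$.
\item If also $\inf\phi>0$ and $|\hat\phi_k|\ge c_*|k|^{-\zeta}$ for all $k\ne0$ and some $\zeta\ge\beta$, then
\[
\|A_Wh\|\ge c\|h\|_{H^{-\zeta_*}},\qquad \zeta_*=\zeta+1+\frac{3(\zeta-\beta)}{2\lceil\beta-d/2\rceil}.
\]
\end{enumerate}
The constants do not depend on $W$ or $h$. If $[W+h]\le L$, both bounds also hold for $\|\rho_{W+h}-\rho_W\|$.
\end{theorem}

For $\beta=\zeta$ the two bounds match. The hypotheses of \cite[Theorem 2.14]{CN} imply those of part 2, and $\zeta_*<3\zeta/2$ always. So $\zeta_*$ improves both the exponent $3\zeta$ proved there and the exponents above $3\zeta/2$ suggested after that theorem.

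\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By \eqref{eq:equiv} and \eqref{eq:AS} it suffices to estimate $u=S_Wh$. With $\rho=\rho_W$ and $\psi=h*\rho$,
\[
(\partial_t-\Delta)u=\nabla\cdot(\rho\nabla\psi),\qquad u(0)=0 .
\]
We use the bounds on $\rho$ from Lemma \ref{lem:fourier}.

1. Solving mode by mode gives $\|u\|\le C\|\rho\nabla\psi\|_{L^2([0,T];H^{-1})}$. This is at most $C\|\psi\|$, because $\rho\nabla\psi=\nabla(\rho\psi)-\psi\nabla\rho$. Now use $\hat\psi(t,k)=\hat h_k\hat\rho(t,k)$ and $\|\hat\rho(\cdot,k)\|_{L^2(0,T)}\le C|k|^{-\beta-1}$.

2. The operator $\mathcal E_t=-\nabla\cdot(\rho(t)\nabla\,\cdot\,)$ is uniformly elliptic with Lipschitz coefficient. On mean-zero functions, its inverse $G_t$ is therefore uniformly bounded from $H^{-1}$ to $H^1$, from $L^2$ to $H^2$, and by self-adjointness from $H^{-2}$ to $L^2$. Since $\partial_t\rho$ is bounded, $\partial_tG_t=-G_t(\partial_t\mathcal E_t)G_t$ is uniformly bounded on $L^2$.

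Let $j=\lceil\beta-d/2\rceil$. Fix a real $\chi\in C_c^\infty(0,1)$ with $\int\chi=1$ and $\int t^i\chi(t)\dd t=0$ for $1\le i<j$. Put
\[
t_k=c_0|k|^{-2-(\zeta-\beta)/j},\qquad I_k=\int_0^T\hat\rho(t,k)\chi(t/t_k)\dd t,
\]
with $c_0\le\min(1,T)$. Taylor's formula and \eqref{eq:fourier} give $|I_k/t_k-\hat\phi_k|\le Ct_k^j|k|^{2j-\beta}=Cc_0^j|k|^{-\zeta}$. For small $c_0$ we thus have $|I_k|\ge t_k|\hat\phi_k|/2$.

For a finitely supported complex sequence $(b_k)_{k\ne0}$, let $f=\sum_kb_k\chi(t/t_k)e_k$ and $g(t)=G_tf(t)$. Since $u(0)=0=g(T)$,
\[
\sum_k\hat h_k\bar b_kI_k=\int_0^T\langle\psi,f\rangle_{L^2}\dd t=\int_0^T\langle\mathcal E_t\psi,g\rangle_{L^2}\dd t=\int_0^T\langle u,(\partial_t+\Delta)g\rangle_{L^2}\dd t .
\]
By the mapping properties of $G_t$, and since $t_k\le|k|^{-2}$,
\[
\|(\partial_t+\Delta)g\|^2\le C\big(\|f\|^2+\|\partial_tf\|^2_{L^2([0,T];H^{-2})}\big)\le C\sum_k|b_k|^2|k|^{-4}t_k^{-1}.
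\]
Duality in $\ell^2$ gives $\sum_k|\hat h_k|^2|I_k|^2|k|^4t_k\le C\|u\|^2$. Finally, $|I_k|^2|k|^4t_k\ge c|k|^{4-2\zeta}t_k^3\ge c|k|^{-2\zeta_*}$.
\end{proof}

\section{Polynomial-time posterior sampling from a cold start}

\subsection{Setting}

Call $\kappa$ \emph{admissible} if $\kappa=0$, or if $0\le\kappa\le\beta+1$ and $|\hat\phi_k|\le c^*|k|^{-\beta}$ for some $\beta>d+2$. By \eqref{eq:AS} and Theorem \ref{thm:sharp}, in either case
\begin{equation}\label{eq:smooth}
\|A_Wh\|\le C\|h\|_{H^{-\kappa}}\qquad\text{uniformly for $W$ in bounded subsets of }\mathbb A .
\end{equation}
Fix an admissible $\kappa$ and put
\[
\delta=\delta_N=N^{-\frac{a+\kappa}{2(a+\kappa)+d}},\qquad n=N\delta^2=\delta^{-d/(a+\kappa)} .
\]
The prior in \eqref{eq:U} is the law of $n^{-1/2}\sum_{0<|k|\le K}\langle k\rangle^{-a}g_k\varphi_k$, with independent standard normal $g_k$. The choice $\kappa=0$ gives the prior of \cite{CN}. Let $\|W_0\|_a\le M$, and put $W_*=\pi_KW_0$ and $b=\rho_{W_0}-\rho_{W_*}$.

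\begin{assumption}[Truncation level]\label{ass:K}
For a constant $\tau>0$, we have $D\log(e+n/D)\le\tau^2n$ and $\|b\|\le\tau\delta$.
\end{assumption}

Assumptions 3.5 and 3.6 of \cite{CN} imply this for some $\tau\ge1$. By \eqref{eq:equiv} and \eqref{eq:smooth},
\[
\|b\|\le CK^{-a-\kappa}\|W_0-W_*\|_a .
\]
So any choice $K\simeq n^{1/d}$ satisfies Assumption \ref{ass:K} for some $\tau\geq1$, uniformly in $W_0$. For a fixed $W_0$ we have $\|W_0-W_*\|_a\to0$. Hence for \emph{any} $\tau>0$ the choice $K=\lfloor cn^{1/d}\rfloor$, with $c=c(\tau,d)$ small, satisfies it for all large $N$.

We set
\[
\sigma=\tau\delta,\qquad \nu^2=N\sigma^2=\tau^2n\ge D .
\]
The \emph{fixed parameters} are $d,T,\alpha,\kappa,M,\|\phi\|_{L^\infty},\max(\tau,1)$, together with $\beta,c^*$ if $\kappa>0$. Constants depend only on these and on any radius under discussion. Those that depend further on $\tau$ are written $c_\tau,C_\tau$. \emph{With high probability} means with $P^N_{W_0}$-probability at least $1-Ce^{-\nu^2}$.

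We always take $N\ge N_0$, where $N_0$ depends on the fixed parameters and $\tau$. In particular $\sigma\le1\le\nu$, and any fixed power of $N$ is at most $e^{\nu^2}$. We distinguish three regimes, in which $\tau_0\in(0,1)$ and $k_*\in\mathbb N$ are constants chosen in the proof of Proposition \ref{prop:curv}.
\begin{itemize}
\item[(a)] $\tau\le\tau_0$. Here $N_0$ may also depend on $\phi$ and $W_0$.
\item[(b)] $\tau\ge1$ and $\hat\phi_k\ne0$ for $0<|k|\le k_*$. Here $N_0$ may also depend on $\phi$, but not on $W_0$.
\item[(c)] $\tau\ge1$, with no further condition and no further dependence of $N_0$.
\end{itemize}
The hypotheses of \cite[Theorem 3.11]{CN} fall in regime (b).

As in \cite{CN}, the PDE solver is treated as exact. One \emph{call} returns the values of $\rho_W$ and of all $A_W\varphi_k$ at the design points. The algorithms use the data, $\phi$, $K$, $\tau$ and the fixed parameters, and nothing else about $W_0$.

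\subsection{Local properties of the likelihood function}

\subsubsection{Deviation bounds and curvature}

For $W,h\in\EK$ put
\[
f_W=\rho_W-\rho_{W_*},\qquad r_W=\|f_W\|,\qquad s_W=\sigma+r_W,\qquad q_W(h)=\|A_Wh\|+s_W[h].
\]

\begin{lemma}\label{lem:dev}
Fix $L>0$. With high probability, for all $W,h\in\EK$ with $[W-W_*]\le L$,
\begin{align}
\big|\|A_Wh\|_N^2-\|A_Wh\|^2\big|&\le C\sigma[h]q_W(h),& |\langle\xi,A_Wh\rangle_N|&\le C\sigma q_W(h),\label{eq:d1}\\
\|D^2\rho_W[h,h]\|_N&\le C[h]q_W(h),& |\langle\xi,D^2\rho_W[h,h]\rangle_N|&\le C\sigma[h]q_W(h),\label{eq:d2}\\
\big|\|f_W\|_N^2-r_W^2\big|+|\langle\xi,f_W\rangle_N|&\le C\sigma s_W,& \|b\|_N^2+|\langle\xi,b\rangle_N|&\le C\sigma^2.\label{eq:d0}
\end{align}
\end{lemma}

\begin{proof}
See Appendix \ref{app:chain}.
\end{proof}

We shall use this lemma for finitely many deterministic radii $L$, and work on the intersection of the corresponding events.

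\begin{lemma}\label{lem:lik}
On the event of Lemma \ref{lem:dev}, for the same $W$ and $h$,
\begin{gather}
q_W(h)\simeq\|A_Wh\|_N+s_W[h],\label{eq:q}\\
-Nr_W^2-C\nu^2\le\ell_N(W)-\ell_N(W_*)\le-\tfrac14Nr_W^2+C\nu^2,\label{eq:lik}\\
|\nabla\ell_N(W)[h]|\le CNs_Wq_W(h),\label{eq:grad}\\
\big|N^{-1}\nabla^2\ell_N(W)[h,h]+\|A_Wh\|^2\big|\le\tfrac12\|A_Wh\|^2+Cs_W^2[h]^2,\label{eq:hess}\\
\|f_W-A_W(W-W_*)\|_N\le C[W-W_*]\,s_W.\label{eq:rem}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lik}]
The first bound follows from \eqref{eq:d1} and Young's inequality. At the design points $Y-\rho_W=\xi+b-f_W$, and $\|b-f_W\|_N\le Cs_W$ by \eqref{eq:d0}. Therefore
\begin{align*}
N^{-1}(\ell_N(W)-\ell_N(W_*))&=-\tfrac12\|f_W\|_N^2+\langle\xi+b,f_W\rangle_N=-\tfrac12r_W^2+O(\sigma s_W),\\
N^{-1}\nabla\ell_N(W)[h]&=\langle\xi+b-f_W,A_Wh\rangle_N=O(s_Wq_W(h)),\\
N^{-1}\nabla^2\ell_N(W)[h,h]&=-\|A_Wh\|_N^2+\langle\xi+b-f_W,D^2\rho_W[h,h]\rangle_N=-\|A_Wh\|^2+O(s_W[h]q_W(h)).
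\end{align*}
Young's inequality gives \eqref{eq:lik}--\eqref{eq:hess}. For \eqref{eq:rem}, let $h=W-W_*$ and $W_t=W_*+th$ with $0\le t\le1$. By \eqref{eq:equiv}, $r_{W_t}\le C\|A_{W_*}h\|\le Cr_W$, and then $q_{W_t}(h)\le Cs_W$ by \eqref{eq:transfer}. The left side of \eqref{eq:rem} is at most $\sup_t\|D^2\rho_{W_t}[h,h]\|_N$ by Taylor's formula, and \eqref{eq:d2} concludes.
\end{proof}

\subsubsection{A global initialiser}

Let $\theta\in(0,1)$ be a small constant. By \eqref{eq:emb} there is $k_0$ such that $[h]\le\theta\|h\|_a$ whenever $\pi_{k_0}h=0$. Define a Hilbert norm by
\[
\|h\|_\sharp^2=\|\pi_{k_0}h\|_a^2+\theta^2\|h-\pi_{k_0}h\|_a^2 .
\]
Then $[h]\le C\|h\|_\sharp$ with $C$ independent of $\theta$, and $\|h\|_a\le\theta^{-1}\|h\|_\sharp$. Let $\mathcal N$ be a $\theta$-net, for $\|\cdot\|_a$, of the ball of radius $M$ in $\dot E_{\min(k_0,K)}$. We may take its cardinality to be bounded independently of $N$ and $K$.

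Put $\gamma_j=2^{-j}$ and let $J$ be the least integer $j\geq0$ with $\theta^{3/2}\gamma_j<\sigma$. For each $z\in\mathcal N$, set $W^0=z$ and, for $0\le j<J$,
\begin{equation}\label{eq:GN}
W^{j+1}=\operatorname*{argmin}_{W\in\EK}\ \big\|Y-\rho_{W^j}-A_{W^j}(W-W^j)\big\|_N^2+\gamma_j^2\|W-z\|_\sharp^2 .
\end{equation}
Discard a run as soon as $\|W^j\|_a>3M+2$. Let $\hat W$ be the endpoint $W^J$ of largest likelihood among the remaining runs, or $0$ if there are none. Each step is one call and one $D\times D$ linear system, and there are $O(\log N)$ steps in total.

\begin{proposition}[Initialiser]\label{prop:init}
If $\theta$ is small enough in terms of the fixed parameters, then with high probability $\|\hat W\|_a\le3M+2$ and $r_{\hat W}\le C\sigma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:init}]
Some $z\in\mathcal N$ satisfies $\|z-W_*\|_\sharp\le M'\theta$, where $M'=M+1$. For this run we show by induction that
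\begin{equation}\label{eq:ind}
[W^j-W_*]\le\theta^{3/4},\qquad r_{W^j}\le\theta^{3/4}\gamma_j\qquad(0\le j\le J).
\end{equation}
Constants in the induction do not depend on $\theta$. For $j=0$ both quantities are at most $C\theta$, by \eqref{eq:sup}.

Assume \eqref{eq:ind} for some $j<J$. Then $\sigma\le\theta^{3/2}\gamma_j$, so $s_{W^j}\le2\theta^{3/4}\gamma_j\le\gamma_j$. Write
\[
A=A_{W^j},\qquad e=W^{j+1}-W_*,\qquad E=A(W^j-W_*)-f_{W^j},\qquad X^2=\|Ae\|_N^2+\gamma_j^2\|e\|_\sharp^2 .
\]
The residual in \eqref{eq:GN} at the minimiser is $\xi+b+E-Ae$. The normal equation, tested against $e$, reads
\[
X^2=\langle\xi+b+E,Ae\rangle_N+\gamma_j^2\langle z-W_*,e\rangle_\sharp .
\]
By \eqref{eq:q} we have $q_{W^j}(e)\le CX$, and by \eqref{eq:rem} we have $\|E\|_N\le C\theta^{3/2}\gamma_j$. Together with \eqref{eq:d1} and \eqref{eq:d0} this gives
\[
X\le C\sigma+C\theta^{3/2}\gamma_j+M'\theta\gamma_j\le2M'\theta\gamma_j
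\]
for small $\theta$. Thus $\|e\|_\sharp\le2M'\theta$. It follows that $[e]\le C\theta$ and $\|W^{j+1}\|_a\le3M+2$, so the run is not discarded. By \eqref{eq:equiv} and \eqref{eq:transfer},
\[
r_{W^{j+1}}\le C\|A_{W_*}e\|\le Cq_{W^j}(e)\le C\theta\gamma_j .
\]
For small $\theta$ this proves \eqref{eq:ind} for $j+1$.

We conclude that $r_{W^J}\le\theta^{-3/4}\sigma$. Since $\ell_N(\hat W)\ge\ell_N(W^J)$, the bounds \eqref{eq:lik} give $r_{\hat W}\le C\sigma$.
\end{proof}

\subsection{Main results}

\subsubsection{Contraction rates}

The point of the next theorem is that $L$ and $R_1$ stay bounded as $\tau\to0$. For a fixed $W_0$, the forward error can then be made an arbitrarily small multiple of $\delta$. The proof refines the usual prior mass argument \cite[Chapter 1]{Nickl} by keeping track of the exact Cameron--Martin factor.

\begin{theorem}[Posterior contraction]\label{thm:contr}
Let Assumption \ref{ass:K} hold. If $\tau<1$, allow $N_0$ to depend on $\phi$ and $W_0$. There are $L,R_1$, depending only on the fixed parameters, such that the set $\mathcal C=\{W\in\EK:\|W\|_a\le L,\ r_W\le R_1\sigma\}$ satisfies, with high probability,
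\[
\int_{\mathcal C^c}(1+\|W\|_a^2)\dd\Pi(W\mid Z_N)\le e^{-2\nu^2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:contr}]
Let $W^\dagger$ be obtained from $W_0$ by deleting the Fourier modes outside $\mathcal I_{W_0}$. Put $M_\dagger=\|W^\dagger\|_a\le M$ and $\bar W=\pi_KW^\dagger$. By Proposition \ref{prop:cone}, $A_{W_0}(\bar W-W_0)=A_{W_0}(W_*-W_0)$, so $r_{\bar W}\le C\sigma$ by \eqref{eq:equiv}. Write $\Lambda(W)=e^{\ell_N(W)-\ell_N(W_*)}$.

\emph{The normalising constant.} In the series representation of the prior, let $\mathcal H$ be the box
\[
|g_k|\le\min(1,\delta\langle k\rangle^{a+\kappa})\quad\text{for all }0<|k|\le K.
\]
Every $h\in\mathcal H$ has $\|h\|_a\le\tau$ and $\|h\|_{H^{-\kappa}}\le\sigma$. Hence $r_{\bar W+h}\le C\sigma$, by \eqref{eq:equiv} and \eqref{eq:smooth}. If the frequencies are ordered by length, the $i$-th satisfies $\langle k\rangle^d\ge ci$. Since $\delta^{-1}=n^{(a+\kappa)/d}$,
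\[
-\log\Pi(\mathcal H)\le C\sum_{i=1}^D\log(e+n/i)\le CD\log(e+n/D)\le C\nu^2 .
\]
As $\mathcal H$ is symmetric, $\Pi(\bar W+\mathcal H)\ge e^{-n\|\bar W\|_a^2/2}\Pi(\mathcal H)$. With \eqref{eq:lik} we obtain
\begin{equation}\label{eq:evid}
\int\Lambda\dd\Pi\ge\exp\big(-\tfrac12nM_\dagger^2-C\nu^2\big).
\end{equation}

\emph{Large potentials.} Under the prior $n\|W\|_a^2$ is $\chi^2_D$-distributed, so
\[
\int_{\|W\|_a>L}(1+\|W\|_a^2)\dd\Pi\le C2^{D/2}e^{-nL^2/8}.
\]
The likelihood ratio $e^{\ell_N(W)-\ell_N(W_0)}$ has expectation one, and $\ell_N(W_0)-\ell_N(W_*)\le C\nu^2$ by \eqref{eq:d0}. By Markov's inequality, with high probability,
\[
\int_{\|W\|_a>L}(1+\|W\|_a^2)\Lambda\dd\Pi\le\exp(C\nu^2-nL^2/8),
\]
with $C$ independent of $L$. In view of \eqref{eq:evid}, we can fix $L$ so that this region contributes at most $e^{-3\nu^2}$.

\emph{Large forward error.} By \eqref{eq:lik},
\[
\int_{\|W\|_a\le L,\ r_W>R_1\sigma}\Lambda\dd\Pi\le e^{(C-R_1^2/8)\nu^2}\,I,\qquad I=\int_{\|W\|_a\le L}e^{-Nr_W^2/8}\dd\Pi .
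\]
It remains to show that
\begin{equation}\label{eq:I}
I\le\exp\big(-\tfrac12nM_\dagger^2+C\nu^2\big),
\end{equation}
for then \eqref{eq:evid} and a large choice of $R_1$ finish the proof. If $\tau\ge1$, then \eqref{eq:I} follows from $I\le1$ and $n\le\nu^2$.

Let $\tau<1$. The region $r_W>2M\delta$ contributes at most $e^{-nM^2/2}$ to $I$. We claim that for large $N$,
\begin{equation}\label{eq:half}
\|W\|_a\le L,\quad r_W\le2M\delta\quad\Longrightarrow\quad\langle W,W^\dagger\rangle_a\ge M_\dagger^2-\tau^2 .
\end{equation}
Otherwise there are counterexamples along a sequence $N\to\infty$. A subsequence converges weakly in $H^a$ and strongly in $\mathbb A$ to some $W_\infty$ with $\rho_{W_\infty}=\rho_{W_0}$. By Proposition \ref{prop:cone}, the Fourier coefficients of $W_\infty$ and $W_0$ agree on $\mathcal I_{W_0}$. Hence $\langle W_\infty,W^\dagger\rangle_a=M_\dagger^2$, a contradiction.

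Under the prior, $\langle W,W^\dagger\rangle_a$ is a centred Gaussian variable with variance at most $M_\dagger^2/n$. The half-space in \eqref{eq:half} therefore has prior mass at most $\exp(-\frac12nM_\dagger^2+\nu^2)$; this bound is trivial if $M_\dagger\le\tau$. This proves \eqref{eq:I}.
\end{proof}

\begin{corollary}[Minimax rates]\label{cor:minimax}
Let $\inf\phi>0$ and $|\hat\phi_k|\simeq|k|^{-\zeta}$ with $\zeta>d+2$. Take $\kappa=\zeta+1$ and $K=\lceil n^{1/d}\rceil$. Uniformly over $\|W_0\|_a\le M$, with high probability the posterior gives mass at least $1-e^{-n}$ to the set where
\[
\|\rho_W-\rho_{W_0}\|\le CN^{-\frac{\alpha+\zeta+2}{2\alpha+2\zeta+4+d}},\qquad\|W-W_0\|_{L^2}\le CN^{-\frac{\alpha+1}{2\alpha+2\zeta+4+d}} .
\]
No estimator achieves a faster rate in either loss uniformly over this ball.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Assumption \ref{ass:K} holds with a fixed $\tau\ge1$. On $\mathcal C$ we have $\|\rho_W-\rho_{W_0}\|\le C\delta$, hence $\|W-W_0\|_{H^{-\kappa}}\le C\delta$ by Theorem \ref{thm:sharp}. Interpolation with the $H^a$ bound gives $\|W-W_0\|_{L^2}\le C\delta^{a/(a+\kappa)}$.

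For the lower bound, consider $W_\omega=\eta K^{-a-d/2}\sum_{K<|k|\le2K}\omega_k\varphi_k$ with $\omega_k\in\{0,1\}$. For small $\eta$ these lie in the ball. By the Varshamov--Gilbert lemma, at least $e^{cn}$ of them have mutual $L^2$ distances $\simeq\eta K^{-a}$. By Theorem \ref{thm:sharp}, their solutions have mutual distances $\simeq\eta\delta$. The Kullback--Leibler divergences are $\frac N2\|\rho_{W_\omega}-\rho_{W_{\omega'}}\|^2\le C\eta^2n$. For small $\eta$, Fano's method \cite[Theorem 2.5]{Tsy} gives both lower bounds.
\end{proof}

\begin{remark}\normalfont
In \cite[Remark 3.9]{CN} it is suggested that $N^{-(\alpha+\beta+2)/(2\alpha+2\beta+4+d)}$ is the minimax forward rate when $\phi\in H^\beta$. The densities in Corollary \ref{cor:minimax} lie in $H^\beta$ for $\beta<\zeta-d/2$. For them the minimax rate is polynomially faster, with $\zeta$ in place of $\beta$.
\end{remark}

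\subsubsection{Log-concave approximation of the posterior}

Define a positive definite matrix $\Gamma$, computable from the data, by
\[
\|h\|_\Gamma^2=h^T\Gamma h=N\|A_{\hat W}h\|_N^2+\nu^2\|h\|_a^2 .
\]
This norm dominates the Euclidean norm $\|h\|_{L^2}$. Let $\mathcal B_R=\{W\in\EK:\|W-\hat W\|_\Gamma\le R\nu\}$.

\begin{proposition}[Local curvature]\label{prop:curv}
There is $R\ge1$, depending only on the fixed parameters, such that with high probability the following hold. We have $\mathcal C\subset\mathcal B_R$, and for all $W\in\mathcal B_{3R}$ and $h\in\EK$,
\[
|\nabla U(\hat W)[h]|\le C_\tau\nu\|h\|_\Gamma,\qquad|\nabla^2U(W)[h,h]|\le C_\tau\|h\|_\Gamma^2 .
\]
Moreover $\nabla^2U(W)[h,h]\ge c_\tau\|h\|_\Gamma^2$ for all $h$ in regimes (a) and (b), and for all $h$ with $\pi_{k_*}h=0$ in regime (c).
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:curv}]
By Proposition \ref{prop:init} and \eqref{eq:q}, the equivalence
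\begin{equation}\label{eq:Gamma}
\|h\|_\Gamma\simeq\sqrt N\big(\|A_Wh\|+\sigma\|h\|_a\big)
\end{equation}
holds for $W=\hat W$. With \eqref{eq:equiv} this gives $\mathcal C\subset\mathcal B_R$ for large $R$, which we now fix. Conversely, every $W\in\mathcal B_{3R}$ has $\|W\|_a\le L':=3M+2+3R$, and $s_W\le C\sigma$ by \eqref{eq:equiv}. By \eqref{eq:transfer}, the equivalence \eqref{eq:Gamma} extends to all such $W$.

The bound on $\nabla U(\hat W)$ follows from \eqref{eq:grad} and \eqref{eq:Gamma}. By \eqref{eq:hess}, for $W\in\mathcal B_{3R}$,
\[
\big|N^{-1}\nabla^2U(W)[h,h]-\|A_Wh\|^2-\delta^2\|h\|_a^2\big|\le\tfrac12\|A_Wh\|^2+C_1\tau^2\delta^2[h]^2 .
\]
Here $C_1$ depends only on the fixed parameters, so it is the same for all $\tau\le1$. This gives the upper bound on the Hessian. It also gives the lower bound for every $h$ such that
\begin{equation}\label{eq:absorb}
C_1\tau^2\delta^2[h]^2\le\tfrac14\|A_Wh\|^2+\tfrac12\delta^2\|h\|_a^2 .
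\end{equation}
In regime (a), \eqref{eq:absorb} holds for all $h$ by \eqref{eq:emb}, once $\tau_0$ is small enough.

For $\tau\ge1$, define $\eta>0$ by $16C_1\tau^2\eta^2=1$. Choose $k_*$ so that $[h]\le\eta\|h\|_a$ whenever $\pi_{k_*}h=0$. This settles regime (c).

In regime (b) we claim that there is $C_\phi$ such that, for all $W,h\in H^a$ with $\|W\|_a\le L'$,
\begin{equation}\label{eq:compact}
[h]\le C_\phi\|A_Wh\|+2\eta\|h\|_a .
\end{equation}
If not, there are $W_i,h_i$ with $\|W_i\|_a\le L'$, $\|h_i\|_a=1$ and $[h_i]>i\|A_{W_i}h_i\|+2\eta$. A subsequence converges in $\mathbb A$ to $W,h$ with $A_Wh=0$, $\|h\|_a\le1$ and $[h]\ge2\eta$. The set $\mathcal I_W$ contains all $0<|k|\le k_*$, so Proposition \ref{prop:cone} gives $\pi_{k_*}h=0$. Then $[h]\le\eta$, a contradiction. Finally, \eqref{eq:compact} implies \eqref{eq:absorb} as soon as $8C_1C_\phi^2\sigma^2\le1$, which holds for large $N$.
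\end{proof}

Let $\Gamma=B^TB$ be the Cholesky factorisation, and use the coordinates $x=B(W-\hat W)\in\R^D$. Put $V(x)=U(W)-U(\hat W)$ and $\varrho=R\nu$. Let $\mu\propto e^{-V}$ be the posterior in these coordinates. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. For a constant $\lambda$, the surrogate energy is
\[
\tilde V(x)=\chi(|x|/\varrho)\,V(x)+\lambda\,(|x|-\varrho)_+^2 .
\]
Let $\mathbb V=\R^D$ in regimes (a) and (b), and $\mathbb V=B\{h\in\EK:\pi_{k_*}h=0\}$ in regime (c).

\begin{proposition}[Surrogate]\label{prop:surr}
There are $\lambda,\mathsf m,\mathsf L>0$, depending only on the fixed parameters and $\tau$, such that with high probability:
\begin{enumerate}
\item $\nabla\tilde V$ is $\mathsf L$-Lipschitz, $|\nabla\tilde V(0)|\le C_\tau\nu$, and $\tilde V$ is $\mathsf m$-strongly convex on every translate of $\mathbb V$;
\item for every Borel set $\mathcal S\supset\{|x|\le\varrho\}$, the probability measure $\tilde\mu^{\mathcal S}\propto1_{\mathcal S}e^{-\tilde V}$ satisfies $\Wass_2^2(\tilde\mu^{\mathcal S},\mu)\le\frac12e^{-\nu^2}$.
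\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:surr}]
By Proposition \ref{prop:curv}, on $|x|\le3\varrho$ we have $\|\nabla^2V\|_{\mathrm{op}}\le C_\tau$, $|\nabla V|\le C_\tau\varrho$ and $|V|\le C_\tau\varrho^2$. So, for some $C_2=C_2(\tau)$, the function $\chi(|x|/\varrho)V(x)$ is bounded by $C_2\varrho^2$ and its Hessian is bounded by $C_2$. The function $(|x|-\varrho)_+^2$ is convex, its gradient is $2$-Lipschitz, and its Hessian is at least $I$ on $|x|\ge2\varrho$. Take $\lambda=4C_2+8\pi$. Part 1 follows, using Proposition \ref{prop:curv} on $|x|\le2\varrho$ and the penalty elsewhere.

Let $I_0=\int_{|x|\le\varrho}e^{-V}\dd x$. Since $\varrho\ge\sqrt D$, the ball has volume at least one, and so $I_0\ge e^{-C_2\varrho^2}$. By \eqref{eq:sup} we have $|x|^2\le CN(1+\|W\|_a^2)$. Theorem \ref{thm:contr} and $\mathcal C\subset\mathcal B_R$ then give
\begin{equation}\label{eq:tail}
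\int_{|x|>\varrho}(1+|x|^2)e^{-V}\dd x\le CNe^{-2\nu^2}I_0 .
\end{equation}
On $|x|\le2\varrho$ we have $\tilde V\ge V$. On $|x|\ge2\varrho$ we have $\tilde V\ge(\lambda/2-C_2)\varrho^2+\lambda|x|^2/8$, and $\int(1+|x|^2)e^{-\lambda|x|^2/8}\dd x\le1+D$. Hence \eqref{eq:tail} also holds with $\tilde V$ in place of $V$.

Since $V=\tilde V$ on $|x|\le\varrho$, the mass of $|\tilde\mu^{\mathcal S}-\mu|$ on that ball is at most $CNe^{-2\nu^2}$. By \cite[Theorem 6.15]{Vil},
\[
\Wass_2^2(\tilde\mu^{\mathcal S},\mu)\le2\int|x|^2\dd|\tilde\mu^{\mathcal S}-\mu|\le C\varrho^2Ne^{-2\nu^2}\le\tfrac12e^{-\nu^2}.\qedhere
\]
\end{proof}

\subsubsection{Polynomial mixing time bounds for cold-start ULA}

With independent $g_k\sim\mathcal N(0,I_D)$, define
\begin{equation}\label{eq:ULA}
x_0=0,\qquad x_{k+1}=x_k-\gamma\nabla\tilde V(x_k)+\sqrt{2\gamma}\,g_{k+1},\qquad\vartheta_k=\hat W+B^{-1}x_k .
\end{equation}
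We use the following result \cite[Theorem 1]{DK}. Suppose that ULA is run on an $\mathsf m$-strongly convex energy on $\R^D$ with $\mathsf L$-Lipschitz gradient, with Gibbs measure $\tilde\mu$ and step size $\gamma\le2/(\mathsf m+\mathsf L)$. Then
\begin{equation}\label{eq:DK}
\Wass_2(\mathcal L(x_k),\tilde\mu)\le(1-\mathsf m\gamma)^k\,\Wass_2(\mathcal L(x_0),\tilde\mu)+1.65\,(\mathsf L/\mathsf m)\sqrt{\gamma D}.
\end{equation}
Write $\Wass_{2,\Gamma}$ for the Wasserstein-2 distance in the norm $\|\cdot\|_\Gamma$. It dominates the Euclidean one used in \cite{CN}.

\begin{theorem}[Wasserstein mixing time]\label{thm:main}
Let $\phi$ be a bounded probability density, $\alpha>d/2$, $\kappa$ admissible and $\|W_0\|_{H^{\alpha+1}}\le M$. Let Assumption \ref{ass:K} hold and $N\geq N_0$. With $P^N_{W_0}$-probability at least $1-Ce^{-\tau^2N\delta_N^2}$, the following holds for every $\varepsilon\in(0,1)$.
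\begin{enumerate}
\item In regimes (a) and (b), the chain \eqref{eq:ULA} with $\gamma=c_\tau\varepsilon/D$ satisfies
\begin{equation}\label{eq:final}
\Wass_{2,\Gamma}^2\big(\mathcal L(\vartheta_k),\Pi(\cdot\mid Z_N)\big)\le\varepsilon+e^{-\tau^2N\delta_N^2}\qquad\text{for all }k\ge C_\tau D\varepsilon^{-1}\log(N/\varepsilon).
\end{equation}
Including the initialiser, this takes $O(k+\log N)$ calls and $O(NDk+ND^2\log N)$ arithmetic operations.
\item In regime (c), there is a randomised algorithm whose output satisfies the same Wasserstein bound. It takes at most $(N/\varepsilon)^{C}$ calls and arithmetic operations.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here all constants may depend on $\tau$. By Proposition \ref{prop:surr} and the triangle inequality, it suffices to sample some $\tilde\mu^{\mathcal S}$ with $\Wass_2^2$-error at most $\varepsilon/2$.

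1. Take $\mathcal S=\R^D$. The minimiser $x^*$ of $\tilde V$ satisfies $|x^*|\le|\nabla\tilde V(0)|/\mathsf m\le C\nu$. Integration by parts gives $\mathsf m\int|x-x^*|^2\dd\tilde\mu^{\mathcal S}\le\int\nabla\tilde V\cdot(x-x^*)\dd\tilde\mu^{\mathcal S}=D$. So the initial distance in \eqref{eq:DK} is at most $C\nu$, and \eqref{eq:final} follows. A Gauss--Newton step costs $O(ND^2)$ operations, as does forming $B$, and a Langevin step costs $O(ND)$.

2. Write $x=(z,y)\in\mathbb V^\perp\times\mathbb V$. The dimension $p$ of $\mathbb V^\perp$ is at most $\dim\dot E_{k_*}$, a constant. Let $\mathcal Q=[-\varrho,\varrho]^p$ and $\mathcal S=\mathcal Q\times\mathbb V$. For $z\in\mathcal Q$ put
\[
F(z)=-\log\int_{\mathbb V}e^{-\tilde V(z,y)}\dd y,\qquad\dd\tilde\mu_z(y)=e^{F(z)-\tilde V(z,y)}\dd y .
\]
As in part 1, $\tilde\mu_z$ has second moment at most $C\nu^2$, and ULA samples it with $\Wass_2$-error $t'<1$ in $CD(t')^{-2}\log(N/t')$ steps. Running two Langevin diffusions with the same Brownian motion shows that
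\[
\Wass_2(\tilde\mu_z,\tilde\mu_{z'})\le(\mathsf L/\mathsf m)|z-z'| .
\]
Also $\nabla F(z)=\int\nabla_z\tilde V(z,y)\dd\tilde\mu_z(y)$, so $|\nabla F|\le C\nu$ on $\mathcal Q$.

Let $t=c\varepsilon/\nu^3$. Split $\mathcal Q$ into congruent cubes of side between $t/2$ and $t$. Their set of centres $\mathcal Z$ has $|\mathcal Z|\le(C\nu/t)^p$. We estimate $F$ on $\mathcal Z$ by path sampling \cite{GM}, based on
\[
F(z)-F(0)=\mathbb E\big[z\cdot\nabla_z\tilde V(sz,y)\big],\qquad s\sim\mathrm{Unif}[0,1],\quad y\mid s\sim\tilde\mu_{sz}.
\]
Let $\hat F(z)$ be the average of $m$ independent copies of this variable, with $y$ produced by ULA at accuracy $t'$. Each copy has bias at most $C\nu t'$ and second moment at most $C\nu^4$. Choose
\[
t'=\frac{ct^2}{\nu|\mathcal Z|},\qquad m=\big\lceil C\nu^4|\mathcal Z|^2t^{-4}\big\rceil .
\]
Then $\mathbb E|\hat F(z)-F(z)+F(0)|\le t^2/|\mathcal Z|$. By Markov's inequality, all these errors are at most $t$, except on an event of probability at most $t$.

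The algorithm draws $z\in\mathcal Z$ with probability proportional to $e^{-\hat F(z)}$. It then draws $y$ by ULA for $\tilde\mu_z$ at accuracy $t$, and returns $\hat W+B^{-1}(z,y)$.

Outside the exceptional event, the probability of choosing a cube differs from its mass under $\tilde\mu^{\mathcal S}$ by a factor $e^{O(\nu t)}$. We can therefore couple $(z,y)$ with a draw from $\tilde\mu^{\mathcal S}$ so that the two cubes differ with probability at most $C\nu t$. Given equal cubes, the two points can be coupled with mean squared distance at most $Ct^2$. Given different cubes, it is at most $C\nu^2$. The total $\Wass_2^2$-error is at most $C(t^2+\nu^3t)\le\varepsilon/2$ for small $c$. Finally, $|\mathcal Z|$, $m$ and $1/t'$ are bounded by powers of $N/\varepsilon$ with exponent $O(p)$.
\end{proof}

\begin{remark}[Limitations]\label{rem:limits}\normalfont
The exponents in part 1 of Theorem \ref{thm:main} are universal, but in regime (a) the threshold $N_0$ depends on $W_0$ and is not explicit. Part 2 is uniform, but its exponent depends on $M$ through $k_*$. We do not know whether a universal exponent can be achieved uniformly in $W_0$ when low Fourier coefficients of $\phi$ vanish. The constants, including the number of restarts $|\mathcal N|$, may be very large. We have kept the restriction $D\lesssim N\delta_N^2$ of \cite{CN}. The exponent $\zeta_*$ of Theorem \ref{thm:sharp} is shown to be optimal only when $\beta=\zeta$.
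\end{remark}

\appendix

\section{PDE estimates for the McKean--Vlasov equation}

\begin{lemma}\label{lem:volterra}
For $h\in\mathbb A$ and $u,v\in\mathbb X$,
\[
\|Q_h(u,v)\|_\infty\le C[h]\|u\|_\infty\|v\|_\infty,\qquad\|Q_h(u,v)\|\le C[h]\|u\|_\infty\|v\| .
\]
If $[W]\|u\|_\infty\le L$, then $I-Q_W(u,\cdot)$ is a bijection of $\mathbb X$. This map and its inverse are bounded by $C(d,T,L)$ in both $\|\cdot\|_\infty$ and $\|\cdot\|$.
\end{lemma}

\begin{proof}
For $p\in\{2,\infty\}$ we have $\|\nabla e^{t\Delta}\|_{L^p\to L^p}\le Ct^{-1/2}$ and $\|\nabla h*v\|_{L^p}\le[h]\|v\|_{L^p}$. Hence
\[
\|Q_h(u,v)(t)\|_{L^p}\le C[h]\|u\|_\infty\int_0^t(t-s)^{-1/2}\|v(s)\|_{L^p}\dd s .
\]
Young's convolution inequality gives the first two bounds. It also shows that $Q_W(u,\cdot)$ has norm at most $CL\omega^{-1/2}$ for the equivalent norms $\|e^{-\omega t}v\|_\infty$ and $\|e^{-\omega t}v\|$. For large $\omega$ this is at most $1/2$, and a Neumann series concludes.
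\end{proof}

\begin{lemma}\label{lem:wp}
For $W\in\mathbb A$, equation \eqref{eq:mild} has a unique solution $\rho_W\in\mathbb X$. For each $t>0$, $\rho_W(t)$ is a probability density which is positive almost everywhere. If $[W]\le L$, then $\|\rho_W\|_\infty+\|\nabla\rho_W\|\le C(d,T,L,\|\phi\|_{L^\infty})$. The map $W\mapsto\rho_W$ is $C^\infty$ from $\mathbb A$ to $\mathbb X$.
\end{lemma}

\begin{proof}
The contraction principle gives a solution $\rho$ for short times. It solves the linear Fokker--Planck equation with bounded drift $-\nabla W*\rho$. So $\rho(t)$ is the density of the corresponding diffusion at time $t$, and it is positive almost everywhere by Girsanov's theorem. In particular $|\nabla W*\rho|\le[W]$, and
\[
\|\rho(t)\|_{L^\infty}\le\|\phi\|_{L^\infty}+C[W]\int_0^t(t-s)^{-1/2}\|\rho(s)\|_{L^\infty}\dd s .
\]
The weighted norm of the previous proof turns this into an a priori bound, so the solution is global. The energy estimate for $(\partial_t-\Delta)\rho=\nabla\cdot F$, with $F$ bounded, controls $\|\nabla\rho\|$.

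The difference of two solutions $\rho,\rho'$ is annihilated by $I-Q_W((\rho+\rho')/2,\cdot)$, so it vanishes. Finally, $(W,\rho)\mapsto\rho-e^{t\Delta}\phi-\frac12Q_W(\rho,\rho)$ is a continuous polynomial map, and its derivative in $\rho$ is invertible by Lemma \ref{lem:volterra}. The implicit function theorem and uniqueness give smoothness, as in \cite[Theorem B.1]{CN}.
\end{proof}

\begin{lemma}\label{lem:fourier}
Let $|\hat\phi_k|\le c^*|k|^{-\beta}$ for $k\neq0$, with $\beta>d+2$. Let $[W]\le L$ and $\rho=\rho_W$. Then for $k\ne0$ and $0\le i\le\lceil\beta-d/2\rceil$,
\begin{equation}\label{eq:fourier}
\sup_t|\partial_t^i\hat\rho(t,k)|\le C|k|^{2i-\beta},\qquad\|\hat\rho(\cdot,k)\|_{L^2(0,T)}\le C|k|^{-\beta-1}.
\end{equation}
Consequently $\nabla\rho$, $\nabla^2\rho$ and $\partial_t\rho$ are continuous and bounded by $C$, and $\inf\rho\ge c\inf\phi$.
\end{lemma}

\begin{proof}
Write $\hat\rho_k=\hat\rho(\cdot,k)$. Then $\partial_t\hat\rho_k=-\lambda_k\hat\rho_k+F_k$, where
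\[
F_k=2\pi i\,k\cdot\sum_l\widehat{\nabla W}_l\,\hat\rho_l\,\hat\rho_{k-l}.
\]
In each term one of $|l|,|k-l|$ is at least $|k|/2$. Put $m_k=\sup_t|\hat\rho_k|\le1$. The Cauchy--Schwarz inequality and the $L^2$ bounds on $\nabla W$ and $\rho(t)$ give $|F_k|\le C|k|\sup_{|l|\ge|k|/2}m_l$. By Duhamel's formula,
\[
m_k\le|\hat\phi_k|+C|k|^{-1}\sup_{|l|\ge|k|/2}m_l .
\]
Iterating $\lceil\beta\rceil$ times gives $m_k\le C|k|^{-\beta}$. Hence $|F_k|\le C|k|^{1-\beta}$ and $|\hat\rho_k(t)-e^{-\lambda_kt}\hat\phi_k|\le C|k|^{-\beta-1}$. This proves the $L^2(0,T)$ bound.

Suppose that the first bound in \eqref{eq:fourier} holds up to order $i<\beta-d/2$. By Leibniz' rule,
\[
|\partial_t^iF_k|\le C|k|\sum_l(\langle l\rangle+\langle k-l\rangle)^{2i}\langle l\rangle^{-\beta}\langle k-l\rangle^{-\beta}\le C|k|^{1+2i-\beta}.
\]
Here we used $\beta>d$ for the terms with $|l|\le2|k|$, and also $2\beta-2i>d$ for the others. The equation for $\hat\rho_k$ then gives the bound at order $i+1$.

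The regularity of $\rho$ follows because $\beta-2>d$. In particular $\nabla\cdot(\nabla W*\rho)=\sum_j\partial_jW*\partial_j\rho$ is bounded, and the maximum principle gives $\rho(t)\ge e^{-Ct}\inf\phi$.
\end{proof}

\section{Remaining proofs}\label{app:chain}

\begin{proof}[Proof of Lemma \ref{lem:dev}]
For $r\ge\sigma$, define a norm on $\EK$ by $\|h\|_{(r)}=\max([h],\|A_{W_*}h\|/r)$. Assume $L\geq1$ and consider the convex set
\[
\Theta_r=\{\omega=(W,h):\ \|W-W_*\|_{(r)}\le L,\ \|h\|_{(r)}\le1\},
\]
with the maximum of the two $\|\cdot\|_{(r)}$-distances as metric. For $W$ as in $\Theta_r$, \eqref{eq:equiv} gives $r_W\le Cr$. Then \eqref{eq:transfer} gives $\|A_Wg\|\le Cr\|g\|_{(r)}$ for all $g\in\EK$. By \eqref{eq:sup} and \eqref{eq:cone}, for $j\le3$,
\[
\|D^j\rho_W[h_1,\dots,h_j]\|\le Cr\prod_i\|h_i\|_{(r)},\qquad\|D^j\rho_W[h_1,\dots,h_j]\|_\infty\le C\prod_i\|h_i\|_{(r)} .
\]
Let $u_\omega$ be one of $f_W$, $A_Wh$ and $D^2\rho_W[h,h]$. It vanishes at $\omega=(W_*,0)$. By the last display, $\omega\mapsto u_\omega$ is $Cr$-Lipschitz for $\|\cdot\|$ and $C$-Lipschitz for $\|\cdot\|_\infty$. In particular $\|u_\omega\|\le Cr$ and $\|u_\omega\|_\infty\le C$.

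Let $G_\omega$ be either $\|u_\omega\|_N^2-\|u_\omega\|^2$ or $\langle\xi,u_\omega\rangle_N$. If $\omega,\omega'$ are at distance $t$, then $G_\omega-G_{\omega'}$ is an average of $N$ independent centred variables whose $l$-th absolute moments are at most $l!\,(Crt)^2(Ct)^{l-2}$. By Bernstein's inequality, for all $v>0$,
\[
P^N_{W_0}\Big(|G_\omega-G_{\omega'}|>Ct\big(r\sqrt{v/N}+v/N\big)\Big)\le2e^{-v}.
\]
The set $\Theta_r$ lies in a ball of radius $L$ in a normed space of dimension $2D$. So it has $2^{-i}$-nets of log-cardinality at most $C(i+1)D\le C(i+1)\nu^2$. Chain along these nets, starting from $(W_*,0)$, with $v=C'(i+1)\nu^2$ at level $i$ and $C'$ large. With probability at least $1-Ce^{-2\nu^2}$,
\begin{equation}\label{eq:chain}
\sup_{\Theta_r}|G_\omega|\le C\sum_{i\ge0}2^{-i}(i+1)(r\sigma+\sigma^2)\le Cr\sigma .
\end{equation}
Since $\|A_{W_*}h\|\le C[h]$, the set $\Theta_r$ does not change for $r\ge C$. A union bound over $O(\log N)$ values therefore gives \eqref{eq:chain}, with high probability, for all $r=2^j\sigma$ with $j\geq0$.

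Now let $[W-W_*]\le L$, and by homogeneity let $[h]=1$. Take the least $r=2^j\sigma$ which is at least $\|A_{W_*}(W-W_*)\|$ and $\|A_{W_*}h\|$. Then $(W,h)\in\Theta_r$, and $r\le Cq_W(h)$ by \eqref{eq:equiv} and \eqref{eq:transfer}. So \eqref{eq:chain} gives \eqref{eq:d1} and \eqref{eq:d2}. Taking $h=0$ and $r\le Cs_W$ gives the first bound in \eqref{eq:d0}. The second is Bernstein's inequality for the single function $b$, which satisfies $\|b\|\le\sigma$ and $\|b\|_\infty\le C$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Alt} R.~Altmeyer. Polynomial time guarantees for sampling based posterior inference in high-dimensional generalised linear models. arXiv:2208.13296, 2022.

\bibitem{Bak} A.~B.~Bakushinskii. The problem of the convergence of the iteratively regularized Gauss--Newton method. \emph{Comput. Math. Math. Phys.} 32, 1992.

\bibitem{BMNW} A.~S.~Bandeira, A.~Maillard, R.~Nickl and S.~Wang. On free energy barriers in Gaussian priors and failure of cold start MCMC for high-dimensional unimodal distributions. \emph{Philos. Trans. Roy. Soc. A} 381, 2023.

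\bibitem{BN} J.~Bohr and R.~Nickl. On log-concave approximations of high-dimensional posterior measures and stability properties in non-linear inverse problems. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60, 2024.

\bibitem{CN} A.~Castre and R.~Nickl. On gradient stability in nonlinear PDE models and inference in interacting particle systems. arXiv:2601.10326, 2026.

\bibitem{DK} A.~S.~Dalalyan and A.~Karagulyan. User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{DM} A.~Durmus and \'E.~Moulines. High-dimensional Bayesian inference via the unadjusted Langevin algorithm. \emph{Bernoulli} 25, 2019.

\bibitem{GM} A.~Gelman and X.-L.~Meng. Simulating normalizing constants: from importance sampling to bridge sampling to path sampling. \emph{Statist. Sci.} 13, 1998.

\bibitem{HNS} M.~Hanke, A.~Neubauer and O.~Scherzer. A convergence analysis of the Landweber iteration for nonlinear ill-posed problems. \emph{Numer. Math.} 72, 1995.

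\bibitem{Jam} A.~Jambhale. Posterior consistency under dependent errors in non-linear inverse problems with applications to time evolution equations. arXiv:2610.07240, 2026.

\bibitem{KNS} B.~Kaltenbacher, T.~T.~N.~Nguyen and O.~Scherzer. The tangential cone condition for some coefficient identification model problems in parabolic PDEs. arXiv:1908.01239, 2019.

\bibitem{KP} B.~Kaltenbacher and M.~L.~Previatti de Souza. Convergence and adaptive discretization of the IRGNM Tikhonov and the IRGNM Ivanov method under a tangential cone condition in Banach space. arXiv:1707.07589, 2017.

\bibitem{KLR} F.~Koehler, H.~Lee and A.~Risteski. Sampling approximately low-rank Ising models: MCMC meets variational methods. \emph{Conference on Learning Theory}, 2022.

\bibitem{MWBG} J.~Martin, L.~C.~Wilcox, C.~Burstedde and O.~Ghattas. A stochastic Newton MCMC method for large-scale statistical inverse problems with application to seismic inversion. \emph{SIAM J. Sci. Comput.} 34, 2012.

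\bibitem{Nickl} R.~Nickl. \emph{Bayesian Non-linear Statistical Inverse Problems}. EMS Press, 2023.

\bibitem{NPR} R.~Nickl, G.~A.~Pavliotis and K.~Ray. Bayesian nonparametric inference in McKean--Vlasov models. \emph{Ann. Statist.} 53, 2025.

\bibitem{NW} R.~Nickl and S.~Wang. On polynomial-time computation of high-dimensional posterior measures by Langevin-type algorithms. \emph{J. Eur. Math. Soc.} 26, 2024.

\bibitem{Tsy} A.~B.~Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{Vil} C.~Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{Wang} S.~Wang. Global polynomial-time estimation in statistical nonlinear inverse problems via generalized stability. arXiv:2601.09007, 2026.

\end{thebibliography}

\end{document}
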